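\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[font=footnotesize,labelfont=bf]{caption}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\opt}{\textsc{Opt}\xspace}
\newcommand{\dd}{\,\mathrm{d}}

\title{Online Throughput Maximization with Commitment:\\ One Budget per Job Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online problem of preemptively scheduling jobs on unrelated machines so that as many as possible meet their deadlines. Every job has slack~$\eps$, and the scheduler must commit in advance to the jobs it completes. Eberle, Megow, and Schewior proved a competitive ratio of $\OO\big(\frac1\eps\big)$ for commitment upon admission and of $\OO\big(\frac1{\eps-\delta}\big)$ for $\delta$-commitment. We give a short, self-contained proof of their theorem by means of a new algorithm. It stores one number per job, a budget that grows linearly over time and is halved whenever the job pays for the admission of a shorter one. Feasibility follows by adding up these payments, and competitiveness by integrating the reciprocal of the budget. The argument also yields more: for $\eps\le1$, the ratio is $\OO\big(\frac1\eps\big)$ for \emph{every} $\delta\le\eps$, and it holds against an optimum that may migrate jobs.
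\end{abstract}

\section{Introduction}

We consider $m$ unrelated machines and a finite set of jobs that are revealed over time. At its \emph{release date}~$r_j$, job~$j$ discloses its \emph{deadline}~$d_j$ and its \emph{processing time}, or \emph{size}, $p_{ij}\in(0,\infty]$ on each machine~$i$. Machine~$i$ is \emph{eligible} for~$j$ if $p_{ij}<\infty$. A machine works on one job at a time, and jobs may be preempted at no cost. In a \emph{non-migratory} schedule, job~$j$ uses a single machine~$i$ and completes on time if it receives $p_{ij}$ units of processing in $[r_j,d_j)$. In a \emph{migratory} schedule, it may use several eligible machines, one at a time. It then completes on time if $\sum_i q_{ij}/p_{ij}\ge1$, where $q_{ij}$ is the time it spends on machine~$i$ during $[r_j,d_j)$. The \emph{throughput} of a schedule is the number of jobs completed on time. An online algorithm is \emph{$c$-competitive} if, on every instance, the optimal offline throughput is at most $c$ times its own.

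As usual, we assume that the instance has a known \emph{slack} $\eps>0$, that is,
\[
	d_j-r_j\ge(1+\eps)p_{ij}\qquad\text{for every job $j$ and every machine $i$ eligible for $j$.}
\]

A scheduler that \emph{commits} to a job promises to complete it on time. Following~\cite{ChenEMSS20,EberleMS23}, we look at two rules for when this promise is due.
\begin{enumerate}
	\item[(i)] \emph{Commitment upon admission}: the promise is due when the job is processed for the first time.
	\item[(ii)] \emph{$\delta$-commitment}, for a given $\delta\in(0,\eps)$: to complete job~$j$ on machine~$i$, the scheduler must promise this, and name the machine, by time $d_j-(1+\delta)p_{ij}$.
\end{enumerate}

Eberle, Megow, and Schewior~\cite{EberleMS23} showed that the first rule costs only a constant factor in the competitive ratio, and that the same is true of the second as long as $\delta$ stays below a fixed fraction of~$\eps$. In this paper, we prove their theorem with a simpler algorithm whose analysis takes about two pages.

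\subsection{Related work}

We mention only the results closest to ours and refer to~\cite{EberleMS23} for a broader account.

\paragraph{Online scheduling without commitment.}
Without slack, no deterministic single-machine algorithm has a bounded competitive ratio~\cite{BaruahHS94}, whereas a constant ratio is possible on two or more identical machines~\cite{MoseleyPSZ22}. With slack $\eps\le1$, Chen et al.~\cite{ChenEMSS20} determine the best deterministic ratio on one machine to be $\Theta\big(\frac1\eps\big)$. For weighted jobs, Lucier et al.~\cite{LucierMNY13} obtain $\OO\big(\frac1{\eps^2}\big)$ on identical machines, and Eberle~\cite{Eberle23} obtains $\OO\big(\frac1\eps\big)$ on unrelated machines. These algorithms may abandon jobs that they have started.

\paragraph{Online scheduling with commitment.}
Bounded ratios are impossible if every decision is due at the release date~\cite{ChenEMSS20}. For weighted jobs and small slack, they are also impossible under rules~(i) and~(ii)~\cite{AzarKLMNY15,ChenEMSS20}. For unweighted jobs on one machine, the region algorithm of Chen et al.~\cite{ChenEMSS20} has ratio $\OO\big(\frac1{\eps^2}\big)$ under~(i) and $\OO\big(\frac{\eps}{(\eps-\delta)\delta^2}\big)$ under~(ii).

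The \emph{blocking algorithm} of~\cite{EberleMS23} improves these bounds to the ones in \Cref{cor:EMS} below. It keeps a scheduling interval and a blocking period for each job, and it extends, splits, and shifts them as further jobs are admitted. Its feasibility proof sorts jobs into size classes. Its competitiveness proof combines a volume lemma with an inductive charging scheme that passes excess jobs from one time interval to the next. We are not aware of another proof of these bounds.

\paragraph{Migration.}
On identical machines, migration increases the optimal throughput by at most a constant factor~\cite{KalyanasundaramP01,MegowZ26}. On unrelated machines without slack, the factor can be of order $\sqrt n$ for $n$ jobs~\cite{KarakostasK26}. The migratory case on unrelated machines with slack is posed as a question in~\cite{EberleMS23}. For scheduling without commitment, the preprint~\cite{Eberle23} states a migratory guarantee that it derives from a separate comparison of the two optima. Our analysis needs no such comparison.

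\subsection{Our results and techniques}

One algorithm, which does not need to know~$\delta$, serves both commitment models. We have not optimized the constants.

\begin{theorem}\label{theo:main}
	Consider throughput maximization on unrelated machines with slack $\eps>0$. There is a deterministic non-migratory online algorithm with the following properties.
	\begin{enumerate}
		\item[(a)] It processes a job~$j$ on machine~$i$ only after committing to do so, and it makes this commitment by time $d_j-(1+\eps)p_{ij}$.
		\item[(b)] All jobs to which it commits complete on time.
		\item[(c)] It is $\frac{112}{\eps}$-competitive if $\eps\le1$ and $224$-competitive if $\eps>1$, even against a migratory optimum.
	\end{enumerate}
\end{theorem}

By (a) and (b), the algorithm obeys rule~(i), and it obeys rule~(ii) for all $\delta\le\eps$. Since $\frac1\eps\le\frac1{\eps-\delta'}$ for $0<\delta'<\eps$, we recover the main theorem of~\cite{EberleMS23}.

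\begin{corollary}[Theorem 1 in~\cite{EberleMS23}]\label{cor:EMS}
	Let $\delta'=\frac\eps2$ for commitment upon admission, and let $\delta'=\max\{\delta,\frac\eps2\}$ for $\delta$-commitment. In either model, throughput maximization on unrelated machines admits a non-migratory online algorithm with competitive ratio $\OO\big(\frac1{\eps-\delta'}\big)$.
\end{corollary}

Competitive ratios are at least one, so for $\eps>1$ this bound is to be read as in~\cite{EberleMS23}, with an additive constant. For $\eps\le1$, \Cref{theo:main} matches the deterministic lower bound $\Omega\big(\frac1\eps\big)$ of~\cite{ChenEMSS20} for every~$\delta$. In particular, the ratio does not blow up as $\delta\to\eps$. This is consistent with the impossibility of committing at release dates, because a job whose window is longer than $(1+\eps)p_{ij}$ may still be kept waiting.

Two ideas make the proof short.
\begin{enumerate}
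	\item \emph{A budget that is halved.} A job admits shorter jobs only up to the size of its current budget. The budget grows at a rate $\gamma=\Theta(\eps)$ and is halved with each such admission. Its slow growth limits the total delay of the job. Each halving lowers the logarithm of the budget by just $\ln 2$, so a budget can stay small for long only if many jobs are admitted. This replaces the blocking periods and the size classes.
	\item \emph{No job blocks a much longer one.} A job that is at least $1/\gamma$ times longer than a given unfinished job can afford to wait for it, so the shorter job does not stand in the way of its admission. Every rejection can therefore be blamed on one job whose size is not too small, at one moment in time. This replaces the charging scheme, and it removes the dependence on $\eps-\delta$.
\end{enumerate}

Several ingredients come from earlier work. From~\cite{ChenEMSS20,EberleMS23} we take shortest-first scheduling, the notions of available jobs and of parents and children, the size gap~$\gamma$, and the division of the analysis into two parts. The aim of limiting the rate at which similar jobs are admitted is that of the blocking algorithm. The budget is a token bucket~\cite{Turner86} with additive increase and multiplicative decrease~\cite{ChiuJ89}; slack budgets of another kind appear in online machine minimization~\cite{ChenMS18}. We bound the optimum by pricing machine time, which is dual fitting as applied to deadline scheduling in~\cite{LucierMNY13,AzarKLMNY15}. Finally, Eberle~\cite{Eberle23} also treats longer and shorter blocking jobs separately, over horizons of the same orders as ours.

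\subsection*{Outline of the paper}

\Cref{sec:alg} presents the algorithm for $\eps\le1$. \Cref{sec:complete} shows that it keeps its commitments, and \Cref{sec:admit} bounds its competitive ratio. \Cref{sec:large} handles $\eps>1$ by a short reduction.

\section{The budget algorithm}\label{sec:alg}

Until \Cref{sec:large}, let $0<\eps\le1$ and set $\gamma:=\frac{\eps}{14}$.

The algorithm \emph{admits} a job~$j$ to a machine~$i$ by committing to complete it there; processing may begin later. We write $a_j$ for the admission time, $C_j$ for the completion time, and $p_j:=p_{ij}$ for the size of an admitted job on its own machine. The job is \emph{active} on that machine from its admission until its completion, that is, during $[a_j,C_j)$.

\paragraph{Scheduling jobs.}
Each machine always runs a shortest job that is active on it. This is the \textsc{Shortest Processing Time} (SPT) rule.

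\paragraph{Admitting jobs.}
Every admitted job~$j$ has a \emph{budget}~$b_j$, which starts at $\gamma p_j$ and grows at rate~$\gamma$, whether or not $j$ is running. For the analysis, we let it keep growing after~$C_j$. A job~$x$ is \emph{available} for machine~$i$ at time~$\tau$ if it has not been admitted to any machine and $r_x\le\tau\le d_x-(1+\eps)p_{ix}$. A job~$j$ that is active on~$i$ \emph{blocks}~$x$ if
\begin{equation}\label{eq:block}
	b_j<p_{ix}<\frac{p_j}{\gamma}.
\end{equation}
As soon as a job~$x$ is available for a machine~$i$ and no job active on~$i$ blocks it, $x$ is admitted to~$i$. If some job active on~$i$ is longer than~$x$, then a shortest such job becomes the \emph{parent} of~$x$, and the budget of the parent is halved. We call $x$ a \emph{child} of its parent. All ties are broken arbitrarily. \Cref{fig:alg} summarizes the algorithm.

\begin{figure}[tbh]
\caption{Budget algorithm}\label{fig:alg}
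\begin{algorithmic}
\STATE \textbf{Scheduling Routine:} On each machine, run a shortest active job. Raise all budgets at rate $\gamma$.\smallskip
\STATE \textbf{Admission Routine} (at every time $\tau$, after completions and releases)\textbf{:}
\WHILE{some job $x$ is available for a machine $i$ and not blocked by any job active on $i$}
	\IF{some job $j$ active on $i$ has $p_j>p_{ix}$}
		\STATE halve the budget of a shortest such job
	\ENDIF
	\STATE admit $x$ to $i$, and set $a_x\leftarrow\tau$ and $b_x\leftarrow\gamma p_{ix}$
\ENDWHILE
\end{algorithmic}
\end{figure}

The admission routine has to be called only when a job is released, when a job completes, or when a budget reaches the size of an available job. The inequalities in~\eqref{eq:block} are strict, so the next admission time is always well defined. We write $b_j(\tau)$ for the budget after all admissions at time~$\tau$.

\subsection*{Roadmap for the analysis}

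We first show that every admitted job~$j$ completes by time
\[
	e_j:=a_j+(1+\eps)p_j .
\]
Since $j$ was available when it was admitted, $e_j\le d_j$. We then put a price on machine time. The prices are high enough that completing a rejected job costs at least one, while all machine time together costs $\OO\big(\frac1\eps\big)$ per admitted job.

\section{Completing every admitted job on time}\label{sec:complete}

\begin{theorem}\label{theo:complete}
	Every admitted job~$j$ satisfies $C_j\le e_j\le a_j+2p_j$.
\end{theorem}

\begin{proof}
	The second inequality holds because $\eps\le1$. Suppose that the first fails on some machine. Among the jobs on this machine with $C_j>e_j$, let $j$ be one with the smallest~$e_j$. We consider only this machine and only times before~$e_j$.

	By the choice of~$j$, any job~$k$ that is active at a time $\tau<e_j$ satisfies
	\begin{equation}\label{eq:young}
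		\tau<e_k\le a_k+2p_k .
	\end{equation}
	Its budget is thus at most $3\gamma p_k<p_k$, and so
	\begin{equation}\label{eq:gap}
		\text{an active job $k$ blocks all sizes in } [p_k,\,p_k/\gamma).
	\end{equation}
	In particular, jobs that are active at the same time have distinct sizes.

	Let $\tau\in[a_j,e_j)$ be a time at which $j$ is not running. Then some active job is shorter than~$j$. Let $k$ be the longest such job. There are two cases.
	\begin{itemize}
		\item \emph{Job $k$ was admitted before~$j$.} Then $k$ was active at the admission of~$j$ and did not block it, so $p_k\le\gamma p_j$ by~\eqref{eq:gap}. By~\eqref{eq:young}, $\tau\in[a_j,a_j+2\gamma p_j)$.
		\item \emph{Job $k$ was admitted after~$j$.} Then $k$ has a parent~$y$ with $p_k<p_y\le p_j$. SPT does not run~$y$ while $k$ is active, so $y$ is still active at~$\tau$. The choice of~$k$ forces $y=j$. Hence $k$ is a child of~$j$, and $\tau\in[a_k,a_k+2p_k)$ by~\eqref{eq:young}.
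	\end{itemize}

	Let $K$ be the set of children of~$j$ admitted before~$e_j$. A job $k\in K$ is shorter than~$j$ and was not blocked by it. Thus $b_j\ge p_k$ held just before the admission of~$k$, and the halving removed at least $p_k/2$ from~$b_j$. The budget~$b_j$ stays positive, and up to time~$e_j$ it receives at most $3\gamma p_j$, including its initial value. Therefore $\sum_{k\in K}p_k\le6\gamma p_j$.

	Altogether, the time in $[a_j,e_j)$ during which $j$ is not running is at most
	\[
		2\gamma p_j+\sum_{k\in K}2p_k\le14\gamma p_j=\eps p_j .
	\]
	So $j$ receives $p_j$ units of processing by time~$e_j$, a contradiction.
\end{proof}

\section{Competitiveness: admitting enough jobs}\label{sec:admit}

Let $J$ be the set of admitted jobs, and let \opt be the set of jobs completed on time by an optimal, possibly migratory, schedule.

\begin{theorem}\label{theo:admit}
	The budget algorithm satisfies $|\opt|\le\frac{112}{\eps}\,|J|$.
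\end{theorem}

\subsection{Pricing machine time}

With each job $j\in J$ we associate the function
\[
	\lambda_j(\tau):=\frac{2}{b_j(\tau)}\cdot\mathbf 1\big[a_j\le\tau<a_j+4p_j\big]
	\;+\;\frac1{p_j}\cdot\mathbf 1\big[a_j\le\tau<a_j+3p_j/\gamma\big].
\]
The first term accounts for the shorter jobs that $j$ blocks, and the second for the longer ones. The \emph{price} $\Lambda_i(\tau)$ of machine~$i$ at time~$\tau$ is the sum of $\lambda_j(\tau)$ over all jobs~$j$ admitted to~$i$.

\begin{lemma}\label{lem:expensive}
	Let $x\notin J$, and let machine~$i$ be eligible for~$x$. Then $\Lambda_i(\tau)\ge1/p_{ix}$ for all $\tau\in[r_x,d_x)$.
\end{lemma}

\begin{proof}
	Write $p:=p_{ix}$ and $\vartheta:=\min\{\tau,\,d_x-(1+\eps)p\}$. The slack assumption gives $\vartheta\ge r_x$, so $x$ is available for~$i$ at time~$\vartheta$. As $x$ is not admitted, some job~$j$ that is active on~$i$ at time~$\vartheta$ satisfies $b_j(\vartheta)<p<p_j/\gamma$. We have $\vartheta\le\tau\le\vartheta+2p$, and $a_j\le\vartheta<a_j+2p_j$ by \Cref{theo:complete}. Hence
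	\[
		a_j\le\tau<a_j+2p_j+2p .
	\]
	If $p\le p_j$, then $\tau<a_j+4p_j$ and $b_j(\tau)\le b_j(\vartheta)+2\gamma p<2p$. So the first term of $\lambda_j(\tau)$ exceeds~$1/p$. If $p>p_j$, then $\tau<a_j+2p_j+2p_j/\gamma\le a_j+3p_j/\gamma$. So the second term equals $1/p_j>1/p$.
\end{proof}

\begin{lemma}\label{lem:cheap}
	The total price satisfies $\displaystyle\sum_{i=1}^m\int\Lambda_i(\tau)\dd\tau\le\frac{3+2\ln10}{\gamma}\,|J|$.
\end{lemma}

\begin{proof}
	Let $j\in J$ have $n_j$ children. Between halvings, $\ln b_j$ has derivative $\gamma/b_j$, and each of the $n_j$ halvings lowers it by~$\ln2$. The budget starts at $\gamma p_j$ and is at most $5\gamma p_j$ at time $a_j+4p_j$. Consequently,
	\[
		\int_{a_j}^{a_j+4p_j}\frac{\gamma}{b_j(\tau)}\dd\tau\le\ln5+n_j\ln2,
		\qquad\text{and so}\qquad
		\int\lambda_j(\tau)\dd\tau\le\frac{2\ln5+2n_j\ln2+3}{\gamma}.
	\]
	Each job has at most one parent, so $\sum_{j\in J}n_j\le|J|$. Summing over $j\in J$ gives the claim.
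\end{proof}

\subsection{Finalizing the proof for small slack}

\begin{proof}[Proof of \Cref{theo:admit}]
	Let $X:=\opt\setminus J$. For $x\in X$, let $T_{ix}\subseteq[r_x,d_x)$ be the set of times at which the optimal schedule runs~$x$ on machine~$i$, and let $|T_{ix}|$ be its total length. For fixed~$i$, these sets are disjoint. Since every $x\in X$ is completed, \Cref{lem:expensive} yields
	\begin{equation}\label{eq:dual}
		|X|\le\sum_{x\in X}\sum_{i=1}^m\frac{|T_{ix}|}{p_{ix}}
		\le\sum_{i=1}^m\sum_{x\in X}\int_{T_{ix}}\Lambda_i(\tau)\dd\tau
		\le\sum_{i=1}^m\int\Lambda_i(\tau)\dd\tau .
	\end{equation}
	By \Cref{lem:cheap}, $3+2\ln10<7.7$, and $\gamma\le\frac1{14}$, we obtain
	\[
		|\opt|\le|X|+|J|\le\Big(\frac{7.7}{\gamma}+1\Big)|J|\le\frac8\gamma\,|J|=\frac{112}{\eps}\,|J|. \qedhere
	\]
\end{proof}

\begin{proof}[Proof of \Cref{theo:main} for $\eps\le1$]
	Part~(a) holds because only available jobs are admitted and only admitted jobs are processed. Part~(b) follows from \Cref{theo:complete} and $e_j\le d_j$. The throughput of the algorithm is therefore~$|J|$, and part~(c) is \Cref{theo:admit}.
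\end{proof}

\section{Scheduling with large slack}\label{sec:large}

For $\eps>1$, running the algorithm with slack parameter~$1$ is enough for commitment upon admission and for $\delta\le1$. Larger values of~$\delta$ require earlier commitments, which we obtain by splitting each machine into slower ones. We use the classical guarantee for \textsc{Earliest Deadline First} (EDF).

\begin{fact}[Horn~\cite{Horn74}]\label{fact:edf}
	Consider jobs with release dates and deadlines on one machine. Suppose that, for all $t_1<t_2$, the jobs whose windows lie in $[t_1,t_2]$ have total size at most $t_2-t_1$. Then preemptive EDF meets all deadlines.
\end{fact}

\begin{proof}[Proof of \Cref{theo:main} for $\eps>1$]
	Let $s:=\frac{1+\eps}2>1$ and $L:=\lfloor s\rfloor\ge\frac s2$. Replace each machine~$i$ by $L$ virtual copies on which job~$j$ has size $sp_{ij}$. Since $2sp_{ij}=(1+\eps)p_{ij}$, the virtual instance has slack~$1$. We simulate the budget algorithm on it with slack parameter~$1$, so $\gamma=\frac1{14}$. When the simulation admits~$j$ to a copy of~$i$, we admit~$j$ to~$i$. Each real machine runs its admitted jobs by EDF.

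	(a) Job~$j$ is admitted at a time $a_j\le d_j-2sp_{ij}=d_j-(1+\eps)p_{ij}$.

	(b) Fix a machine~$i$ and times $t_1<t_2$, and consider the jobs admitted to~$i$ with $a_j\ge t_1$ and $d_j\le t_2$. By \Cref{theo:complete}, the simulation processes them entirely within $[t_1,t_2]$ on the $L$ copies of~$i$. Their real sizes thus add up to at most $\frac Ls(t_2-t_1)\le t_2-t_1$. Now apply \Cref{fact:edf} with the admission times as release dates.

	(c) Define $\Lambda_i$ as twice the sum of the prices of the $L$ copies of~$i$. Let $x\notin J$, let $i$ be eligible for~$x$, and let $\tau\in[r_x,d_x)$. \Cref{lem:expensive}, applied to each copy, gives $\Lambda_i(\tau)\ge\frac{2L}{sp_{ix}}\ge\frac1{p_{ix}}$. So~\eqref{eq:dual} holds for the optimal schedule of the real instance. With \Cref{lem:cheap}, we conclude that $|\opt|\le(2\cdot7.7\cdot14+1)|J|\le224\,|J|$.
\end{proof}

\section{Conclusion}

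A single budget per job suffices to achieve the optimal deterministic ratio $\Theta\big(\frac1\eps\big)$ for $\eps\le1$ on unrelated machines. This holds under commitment upon admission and under $\delta$-commitment for every $\delta\le\eps$, and against both migratory and non-migratory optima.

Our analysis treats each machine separately and gains nothing from having several. Without commitment, constant ratios are possible on two or more identical machines~\cite{MoseleyPSZ22}. It would be interesting to know whether additional machines, or randomization, give a ratio of $o\big(\frac1\eps\big)$ with commitment as well.

\begin{thebibliography}{99}
\small

\bibitem{AzarKLMNY15}
Y.~Azar, I.~Kalp-Shaltiel, B.~Lucier, I.~Menache, J.~Naor, and J.~Yaniv.
Truthful online scheduling with commitments.
In \emph{Proc.\ EC}, 2015. arXiv:1507.00773.

\bibitem{BaruahHS94}
S.~K. Baruah, J.~R. Haritsa, and N.~Sharma.
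On-line scheduling to maximize task completions.
In \emph{Proc.\ RTSS}, 1994.

\bibitem{ChenEMSS20}
L.~Chen, F.~Eberle, N.~Megow, K.~Schewior, and C.~Stein.
A general framework for handling commitment in online throughput maximization.
\emph{Math.\ Program.}, 183, 2020. arXiv:1811.08238.

\bibitem{ChenMS18}
L.~Chen, N.~Megow, and K.~Schewior.
An $\OO(\log m)$-competitive algorithm for online machine minimization.
\emph{SIAM J.\ Comput.}, 47(6), 2018.

\bibitem{ChiuJ89}
D.-M. Chiu and R.~Jain.
Analysis of the increase and decrease algorithms for congestion avoidance in computer networks.
\emph{Computer Networks and ISDN Systems}, 17(1), 1989.

\bibitem{Eberle23}
F.~Eberle.
$\OO(1/\eps)$ is the answer in online weighted throughput maximization.
arXiv:2310.16697, 2023.

\bibitem{EberleMS23}
F.~Eberle, N.~Megow, and K.~Schewior.
Online throughput maximization on unrelated machines: Commitment is no burden.
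\emph{ACM Trans.\ Algorithms}, 19(1), Article~10, 2023. arXiv:1912.10769.

\bibitem{Horn74}
W.~A. Horn.
Some simple scheduling algorithms.
\emph{Naval Res.\ Logist.\ Quart.}, 21(1), 1974.

\bibitem{KalyanasundaramP01}
B.~Kalyanasundaram and K.~Pruhs.
Eliminating migration in multi-processor scheduling.
\emph{J.\ Algorithms}, 38(1), 2001.

\bibitem{KarakostasK26}
G.~Karakostas and S.~G. Kolliopoulos.
The benefit of migration in throughput maximization on unrelated machines and under restricted assignment.
arXiv:2611.27918, 2026.

\bibitem{LucierMNY13}
B.~Lucier, I.~Menache, J.~Naor, and J.~Yaniv.
Efficient online scheduling for deadline-sensitive jobs.
In \emph{Proc.\ SPAA}, 2013.

\bibitem{MegowZ26}
N.~Megow and B.~Zondervan.
The power of migration on identical machines is two.
arXiv:2611.12034, 2026.

\bibitem{MoseleyPSZ22}
B.~Moseley, K.~Pruhs, C.~Stein, and R.~Zhou.
A competitive algorithm for throughput maximization on identical machines.
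In \emph{Proc.\ IPCO}, 2022.

\bibitem{Turner86}
J.~S. Turner.
New directions in communications (or which way to the information age?).
\emph{IEEE Communications Magazine}, 24(10), 1986.

\end{thebibliography}

\end{document}
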